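\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath}

\newcommand\R{\mathbb{R}}
\newcommand\ee{\varepsilon}
\newcommand\cvd{\hfill$\blacksquare$\medbreak}
\newcommand\proof{\noindent{\it Proof. }}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\title{Double resonance for one-sided superlinear nonlinearities:\\
a counterexample and a corrected theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theorem of Sfecci asserts that $x''+f(t,x)=0$ has a periodic solution if $f$ is superlinear at $-\infty$, lies between two consecutive asymptotes of the Dancer--Fu\v{c}\'{\i}k spectrum at $+\infty$, and satisfies a Landesman--Lazer condition at each of them. We show that this is false: a forced isochronous oscillator meets all the hypotheses and has no solution of the given period. We then give a short proof of a corrected statement. No condition is needed at the upper asymptote. At the lower one, the condition has to take into account the time spent in $x<0$, and the counterexample shows that our constant is optimal.
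\end{abstract}

\section{Introduction}

This paper concerns the $T$-periodic solutions of
\begin{equation}\label{eq}
x''+f(t,x)=0\,,
\end{equation}
where $f:\R^2\to\R$ is continuous and $T$-periodic in $t$. Our aim was a simpler proof of the main theorem of Sfecci~\cite{Sf}. That aim cannot be met at full strength, because \emph{the theorem is false as stated}. We give a counterexample, and then a short proof of a corrected version.

\medbreak

For $\mu,\nu>0$, the oscillator $x''+\mu x^+-\nu x^-=0$ has nonzero $T$-periodic solutions exactly when $\pi/\sqrt\mu+\pi/\sqrt\nu=T/j$ for some integer $j\geq1$, see~\cite{Da,Fu}. As $\nu\to+\infty$, these curves approach the lines
$$
\mu=\mu_j:=(j\pi/T)^2\,.
$$
Fabry and Habets~\cite{FH} solved~\eqref{eq} when $f$ is superlinear at $-\infty$ and $f(t,x)/x$ stays in a compact subinterval of $(\mu_N,\mu_{N+1})$ at $+\infty$. Under Landesman--Lazer conditions, contact with the curves was allowed by Fabry~\cite{Fa} for nonlinearities of linear growth, and contact with one asymptote by Fonda and Garrione~\cite{FG} for singular ones. The setting of~\cite{Sf} allows contact with two asymptotes.

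\begin{itemize}
\item[{\bf (A)}] {\sl As $x\to-\infty$, $f(t,x)/x\to+\infty$ uniformly in $t$. Moreover, for some integer $N\geq1$ and some $c>0$,
$$
\mu_Nx-c\leq f(t,x)\leq\mu_{N+1}x+c\qquad\text{for all $t$ and all $x>0$.}
$$}
\end{itemize}

\noindent(The uniformity is implicit in~\cite{Sf}, where it is used in Section~2.1.) Let $\phi_j$ be the $T$-periodic function equal to $\sin(\sqrt{\mu_j}\,t)$ on $[0,T/j]$ and to $0$ on $[T/j,T]$. Theorem~1.1 of~\cite{Sf} claims that~\eqref{eq} has a $T$-periodic solution if {\bf(A)} holds and, for every $\tau$,
\begin{align}
&\int_0^T\liminf_{x\to+\infty}\big(f(t,x)-\mu_Nx\big)\,\phi_N(t+\tau)\,dt>0\,,\label{LL1}\\
&\int_0^T\limsup_{x\to+\infty}\big(f(t,x)-\mu_{N+1}x\big)\,\phi_{N+1}(t+\tau)\,dt<0\,.\label{LL2}
\end{align}
Theorem~1.2 of~\cite{Sf} makes the same claim with $\phi_j$ replaced by $\tilde\phi_j(t)=|\sin(\sqrt{\mu_j}\,t)|$, under one more hypothesis.

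\begin{itemize}
\item[{\bf (H)}] {\sl Let $F_{1,\zeta,\tau}$ and $F_{2,\zeta,\tau}$ be the primitives, vanishing at $x=0$, of $\min_{|t-\tau|\leq\zeta}f(t,x)$ and $\max_{|t-\tau|\leq\zeta}f(t,x)$. Then, uniformly in $\tau$,
$$
\lim_{\zeta\to0^+}\ \lim_{x\to-\infty}\frac{F_{2,\zeta,\tau}(x)}{F_{1,\zeta,\tau}(x)}=1\,.
$$}
\end{itemize}

Our first result disproves both claims.

\begin{theorem}\label{counter}
For every $T>0$ and $N\geq1$ there is a nonlinearity $f$ satisfying {\bf(A)}, {\bf(H)}, \eqref{LL1} and~\eqref{LL2}, for every $\tau$ and with either $\phi_j$ or $\tilde\phi_j$, such that~\eqref{eq} has no $T$-periodic solution. Moreover, $f$ can be chosen so that the lower and upper limits in~\eqref{LL1} and~\eqref{LL2} are finite.
\end{theorem}

The reason is a mismatch of scales. Consider a solution which crosses $x=0$ with a large speed $v$. A bounded perturbation of $\mu_Nx$ changes the duration of a positive arc by $O(1/v)$. A negative arc lasts much longer than $1/v$, because its depth tends to infinity. This delay makes~\eqref{LL2} superfluous, and it makes~\eqref{LL1} insufficient.

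\medbreak

A correct condition must therefore involve the delay. Put
$$
f_1(x)=\min_tf(t,x)\,,\qquad f_2(x)=\max_tf(t,x)\,,\qquad F_i(x)=\int_0^xf_i(\xi)\,d\xi\,,
$$
and, for large positive $m$ and $v$,
$$
\mathcal T(m)=\int_{-m}^0\frac{\sqrt2\,dx}{\sqrt{F_2(-m)-F_2(x)}}\,,\qquad
\Delta(v)=\sup\big\{\mathcal T(m):2F_1(-m)\geq v^2\big\}\,.
$$
The nonincreasing function $\Delta$ bounds the duration of a negative arc entered with speed $v$. We will see that $\Delta(v)\to0$ and $v\Delta(v)\to+\infty$. Write $\omega=\sqrt{\mu_N}=N\pi/T$ and, for $s>0$,
$$
\Gamma(t,s)=\liminf_{v\to+\infty,\ \omega x/v\to s}\ \frac{f(t,x)-\mu_Nx}{v\,\Delta(v)}\,.
$$
This is a Borel function with values in $[0,+\infty]$. We set $\Gamma(t,0)=0$.

\begin{theorem}\label{main}
Let {\bf(A)} hold, and suppose that for every $\tau$
\begin{equation}\label{new1}
\int_0^T\Gamma\big(t,\phi_N(t+\tau)\big)\,\phi_N(t+\tau)\,dt>\omega\,.
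\end{equation}
Then~\eqref{eq} has a $T$-periodic solution.
\end{theorem}

Under {\bf(H)} it is enough to have the inequality on average over $N$ consecutive arches.

\begin{theorem}\label{main2}
Let {\bf(A)} and {\bf(H)} hold, and suppose that for every $\tau$
\begin{equation}\label{new2}
\int_0^T\Gamma\big(t,\tilde\phi_N(t+\tau)\big)\,\tilde\phi_N(t+\tau)\,dt>N\omega\,.
\end{equation}
Then~\eqref{eq} has a $T$-periodic solution.
\end{theorem}

These theorems ask more than~\cite{Sf} at $\mu_N$, and nothing beyond {\bf(A)} at $\mu_{N+1}$. Both become false if ``$>$'' is replaced by ``$\geq$'', see Section~\ref{final}.

\begin{example}\rm
Assume {\bf(A)}. If $\liminf_{x\to+\infty}f(t,x)/x>\mu_N$ for almost every $t$, then $\Gamma(t,s)=+\infty$ for those $t$ and all $s>0$. So resonance at $\mu_{N+1}$ alone never prevents existence.

For a case of double resonance, let $f(t,x)=-|x|^p$ for $x\leq0$, with $p>1$, and put $\kappa=2/(p+1)$. Then $v\Delta(v)=C_pv^\kappa$, where $C_p=2\kappa^{-\kappa/2}\int_0^1(1-s^{p+1})^{-1/2}ds$, and~\eqref{new1} reads
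$$
\int_0^T\liminf_{x\to+\infty}\frac{f(t,x)-\mu_Nx}{x^\kappa}\ \phi_N(t+\tau)^{1+\kappa}\,dt>C_p\,\omega^{1+\kappa}\,.
$$
Here $f(t,x)/x$ may accumulate at both $\mu_N$ and $\mu_{N+1}$.
\end{example}

The counterexample rests on known ideas. We construct an isochronous potential as Urabe did~\cite{Ur}. Resonance in forced isochronous oscillators was exhibited by Ortega~\cite{Or} and by Bonheure, Fabry and Smets~\cite{BFS}, who treated the singular Pinney equation with forcing $\ee\sin t$. The closest work is that of Ortega and Rojas~\cite{OR}, whose averaging criterion we adapt. Their resonance theorems concern globally Lipschitz forces and the Pinney equation. Our force is of neither kind, so we give a direct proof.

In the existence proof, the comparison with $F_1$ and $F_2$ and the counting of turns are as in~\cite{Sf}. The use of Fatou's lemma is standard for Landesman--Lazer conditions, and so is the use of time maps for Duffing equations (see e.g.~\cite{DIZ}). The proof is short because we test the equation on the actual nodal intervals of a solution. Guiding curves in the phase plane and the study of a limit equation are then unnecessary.

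\section{Proof of Theorem~\ref{counter}}\label{seccounter}

The hypotheses are preserved by a linear change of time, so we take $T=2\pi N$. Then $\mu_N=1/4<\mu_{N+1}\leq1$. Let
$$
\chi(X)=X+|X|-\log(1+|X|)\,,\qquad k(X)=\frac X{1+|X|}\,.
$$
Since $\chi'=1+k\in(0,2)$ and $\chi(\pm\infty)=\pm\infty$, the map $\chi$ is a $C^2$ diffeomorphism of $\R$. Define $g\in C^1(\R)$ by
$$
g(x)=\frac X{\chi'(X)}\,,\qquad x=\chi(X)\,.
$$
Explicitly,
\begin{equation}\label{g}
g(x)=\begin{cases}
e^{-x}-e^{-2x}&x\leq0\,,\\[1mm]
\dfrac x4+\dfrac14\log(1+X)+\dfrac X{2(1+2X)}&x\geq0\,.
\end{cases}
\end{equation}
In particular $g(x)=x/4+\frac14\log x+O(1)$ as $x\to+\infty$. We will show that, for small $\ee>0$, the equation
$$
x''+g(x)=\ee\cos t
$$
has no $T$-periodic solution. In Section~\ref{prel1} we estimate the action-angle variables of the free equation, in Section~\ref{nonex} we prove nonexistence, and in Section~\ref{check} we check the hypotheses.

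\subsection{Some preliminary lemmas}\label{prel1}

For $\varphi\in\R$ and $r>0$ set
$$
\sigma(\varphi,r)=\int_0^\varphi k(r\cos s)\,ds\,,\qquad\Theta(\varphi,r)=\varphi+\sigma(\varphi,r)\,,
$$
$$
W(\varphi,r)=\chi'(r\cos\varphi)\cos\varphi+r\sigma_r(\varphi,r)\sin\varphi\,.
$$
As $k$ is odd, $\sigma(\pi-\varphi,r)=\sigma(\varphi,r)$. Also $\sigma$ is odd in $\varphi$, and hence $2\pi$-periodic. Therefore $W$ is even and $2\pi$-periodic in $\varphi$. Since $\Theta_\varphi=\chi'(r\cos\varphi)>0$, the map $\Theta(\cdot,r)$ has an inverse $\Phi(\cdot,r)$. It is odd in $\theta$, of class $C^1$ in $(\theta,r)$, and $\Phi(\theta+2\pi,r)=\Phi(\theta,r)+2\pi$.

\begin{lemma}\label{bounds}
The functions $W$, $r\partial_rW$ and $r\partial_r\log\chi'(r\cos\varphi)$ are bounded on $\R\times(0,+\infty)$.
\end{lemma}

\proof
By periodicity we may take $|\varphi|\leq\pi$. On a function of $X=r\cos s$, the operator $r\partial_r$ acts as $X\frac d{dX}$. From $Xk'(X)=X/(1+|X|)^2$ we get
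$$
|Xk'|\leq\tfrac14\,,\qquad|X(Xk')'|\leq1\,,\qquad|Xk'|\leq\frac1{1+|X|}\leq\chi'\,,
$$
and the three bounds follow.
\cvd

\begin{lemma}\label{AB}
For every $r>0$,
$$
A(r):=\int_0^{2\pi}\sin\Phi(\theta,r)\sin\theta\,d\theta>2\,,\qquad
B(r):=\int_0^{2\pi}W(\Phi(\theta,r),r)\cos\theta\,d\theta>2\,.
$$
\end{lemma}

\proof
Let $u(\theta,r)=\chi(r\cos\Phi(\theta,r))$. Since $\Phi_\theta=1/\chi'$ and $\Phi_r=-\sigma_r/\chi'$, we have $u_\theta=-r\sin\Phi$ and $u_r=W(\Phi,r)$. Hence $\int_0^{2\pi}u\cos\theta\,d\theta=rA(r)$, by an integration by parts, and $B=(rA)'$. Integrating by parts again and using the symmetries of $\sigma$, we find
$$
A=\int_0^{2\pi}\cos(\varphi+\sigma)\cos\varphi\,d\varphi=4\int_0^{\pi/2}\cos^2\varphi\,\cos\sigma\,d\varphi\,,
$$
so that
$$
B=4\int_0^{\pi/2}\cos^2\varphi\,(\cos\sigma-r\sigma_r\sin\sigma)\,d\varphi\,.
$$
On $[0,\pi/2]$ we have $0\leq\sigma\leq\varphi$ and $0\leq r\sigma_r\leq\pi/8$. Thus
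$$
A\geq B\geq4\int_0^{\pi/2}\cos^2\varphi\,\Big(\cos\varphi-\frac\pi8\sin\varphi\Big)d\varphi=\frac83-\frac\pi6>2\,.
$$
\cvd

\subsection{Nonexistence of periodic solutions}\label{nonex}

We prove a slightly stronger fact, which tolerates a small error in $L^1$.

\begin{proposition}\label{none}
If $\ee>0$ is small enough, no $T$-periodic function $x\in C^2(\R)$ satisfies
$$
\int_0^T|x''+g(x)-\ee\cos t|\,dt\leq\ee^2\,.
$$
\end{proposition}

\proof
Suppose that $x$ is such a function, and put
$$
p=x''+g(x)\,,\qquad X=\chi^{-1}(x)\,,\qquad r=\sqrt{X^2+x'^2}\,,\qquad r_0=\max r\,.
$$
The constants in the symbols $O(\cdot)$ below depend only on $N$. From $X'=x'/\chi'(X)$ and $x''=-X/\chi'(X)+p$ we get $(r^2)'=2px'$. Thus $|r'|\leq|p|$ where $r>0$, and $r=r_0+O(\ee)$.

\medbreak\noindent{\it Step 1: the amplitude is much larger than $\ee$.}
We have
$$
|g(x)-x|=\frac{Xk(X)}{\chi'(X)}+|X|-\log(1+|X|)\leq\tfrac32X^2\,.
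$$
Since $\int_0^T(x''+x)\cos t\,dt=0$,
$$
\pi N\ee-\ee^2\leq\int_0^Tp\cos t\,dt=\int_0^T(g(x)-x)\cos t\,dt\leq3\pi Nr_0^2\,.
$$
So $r_0\geq\sqrt\ee/2$ for small $\ee$. Consequently $r$ never vanishes, and
\begin{equation}\label{ratio}
\frac r{r_0}=1+O(\sqrt\ee)\,,\qquad\int_0^T\frac{|p|}r\,dt=O(\sqrt\ee)\,.
\end{equation}

\medbreak\noindent{\it Step 2: two exact identities.}
Write $X=r\cos\varphi$ and $x'=-r\sin\varphi$. Then
$$
r'=-p\sin\varphi\,,\qquad\varphi'=\frac1{\chi'(r\cos\varphi)}-\frac{p\cos\varphi}r\,,\qquad
\frac d{dt}\Theta(\varphi,r)=1-\frac pr\,W(\varphi,r)\,.
$$
Over $[0,T]$, the functions $\varphi$ and $\Theta(\varphi,r)$ increase by the same integer multiple of $2\pi$. By~\eqref{ratio} and Lemma~\ref{bounds} this increment is $2\pi N+O(\sqrt\ee)$, so it equals $2\pi N$. Hence
\begin{equation}\label{ident}
\int_0^Tp\sin\varphi\,dt=0\,,\qquad\int_0^Tp\,\frac{r_0}r\,W(\varphi,r)\,dt=0\,.
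\end{equation}

\medbreak\noindent{\it Step 3: averaging.}
Let $\theta(t)=\Theta(\varphi(t),r_0)$ and $\theta_0=\theta(0)$. Then $\theta(T)=\theta_0+2\pi N$ and
$$
\theta'=\frac{\chi'(r_0\cos\varphi)}{\chi'(r\cos\varphi)}-\frac pr\,\chi'(r_0\cos\varphi)\cos\varphi\,.
$$
By~\eqref{ratio} and Lemma~\ref{bounds},
$$
\int_0^T|\theta'-1|\,dt=O(\sqrt\ee)\,,\qquad\frac{r_0}r\,W(\varphi,r)=W(\varphi,r_0)+O(\sqrt\ee)\,.
$$
In particular $t=\theta(t)-\theta_0+O(\sqrt\ee)$ on $[0,T]$. Let $G(\varphi)$ be either $\sin\varphi$ or $W(\varphi,r_0)$. Dividing~\eqref{ident} by $\ee$, we obtain
\begin{align*}
0&=\int_0^T\cos t\;G(\varphi(t))\,dt+O(\sqrt\ee)\\
&=\int_0^T\cos(\theta(t)-\theta_0)\,G\big(\Phi(\theta(t),r_0)\big)\,\theta'(t)\,dt+O(\sqrt\ee)\\
&=N\int_0^{2\pi}\cos(\theta-\theta_0)\,G\big(\Phi(\theta,r_0)\big)\,d\theta+O(\sqrt\ee)\,.
\end{align*}
The first choice of $G$ is odd and the second is even. Therefore
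$$
A(r_0)\sin\theta_0=O(\sqrt\ee)\,,\qquad B(r_0)\cos\theta_0=O(\sqrt\ee)\,.
$$
For small $\ee$ this contradicts Lemma~\ref{AB}.
\cvd

\subsection{Verification of the hypotheses}\label{check}

Fix $\ee\in(0,1)$ as in Proposition~\ref{none}, and let
\begin{equation}\label{fex}
f(t,x)=g(x)-\ee\cos t\,.
\end{equation}
Then~\eqref{eq} has no $T$-periodic solution. By~\eqref{g}, condition {\bf(A)} holds. So does {\bf(H)}, because $F_{i,\zeta,\tau}(x)\sim\frac12e^{-2x}$ as $x\to-\infty$. Finally, as $x\to+\infty$,
$$
f(t,x)-\mu_Nx\to+\infty\,,\qquad f(t,x)-\mu_{N+1}x\to-\infty\,,
$$
so~\eqref{LL1} and~\eqref{LL2} hold for every $\tau$, with both $\phi_j$ and $\tilde\phi_j$.

\medbreak

To make the limits finite, we add thin spikes to $g$. Choose an integer $L\geq4$ such that $g$ satisfies
\begin{equation}\label{strip}
\mu_Nx+1\leq g(x)\leq\mu_{N+1}x-1\qquad\text{for }x\geq L\,.
\end{equation}
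For each integer $m\geq L+2$ let $J_m=[m-w_m,m+w_m]$, with $w_m\in(0,1/2)$ to be chosen. Let $\tilde g$ be continuous, equal to $g$ outside these intervals, and subject to~\eqref{strip}, with equality on the left at every even $m$ and on the right at every odd $m$. For $f=\tilde g(x)-\ee\cos t$, conditions {\bf(A)} and {\bf(H)} still hold. The limits in~\eqref{LL1} and~\eqref{LL2} are now $1-\ee\cos t>0$ and $-1-\ee\cos t<0$.

Suppose that $x$ is a $T$-periodic solution for this $f$. Where $x\geq L$ we have $-x\leq x''\leq-1$, so the components of $\{x>L\}$ are bounded intervals. Consider one of them, of length $l$, on which $Z=\max(x-L)\geq1$. There $-x''\leq(1+L)Z$, so $Z\leq(1+L)Zl^2/8$, that is, $l^2\geq8/(1+L)$. Hence there are at most $K$ such components per period, with $K$ depending only on $L$ and $T$. On each of them $x''\leq-1$, so $x$ spends a time at most $4\sqrt{w_m}$ in $J_m$. Since $|\tilde g-g|\leq m+1$ on $J_m$,
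$$
\int_0^T|x''+g(x)-\ee\cos t|\,dt=\int_0^T|\tilde g(x)-g(x)|\,dt\leq4K\sum_m(m+1)\sqrt{w_m}\,.
$$
We choose the $w_m$ so that the right-hand side is at most $\ee^2$. Proposition~\ref{none} then excludes $x$, and Theorem~\ref{counter} is proved.
\cvd

\section{Proof of Theorems~\ref{main} and~\ref{main2}}\label{secproof}

The only external result we use is the following case of the continuation theorem of Capietto, Mawhin and Zanolin~\cite{CMZ}.

\begin{quote}\sl
Let $Z(t,z,\lambda)$ be a continuous vector field on $\R^2$, $T$-periodic in $t$, with $\lambda\in[0,1]$ and $Z(t,z,0)=Z_0(z)$. Suppose that the $T$-periodic solutions of $z'=Z(t,z,\lambda)$ are bounded uniformly in $\lambda$, and that $Z_0$ has nonzero Brouwer degree on all large discs centered at the origin. Then there is a $T$-periodic solution for $\lambda=1$.
\end{quote}

\noindent We apply it, with $z=(x,x')$, to
\begin{equation}\label{hom}
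x''+h_\lambda(t,x)=0\,,\qquad h_\lambda(t,x)=\lambda f(t,x)+(1-\lambda)h(x)\,,
\end{equation}
where $h(x)=f(0,x)$ for $x\leq0$ and $h(x)=f(0,0)+\mu_{N+1}x$ for $x\geq0$. Since $xh(x)>0$ for large $|x|$, the field $(y,-h(x))$ has degree $1$ on large discs. So it suffices to bound the $T$-periodic solutions of~\eqref{hom}. By {\bf(A)},
\begin{align}
&f_1(x)\leq h_\lambda(t,x)\leq f_2(x)&&\text{for }x\leq0\,,\label{left}\\
&\mu_Nx-c\leq h_\lambda(t,x)\leq\mu_{N+1}x+c\,,\quad h_\lambda(t,x)\geq f(t,x)-2c&&\text{for }x\geq0\,.\label{right}
\end{align}

\subsection{Some preliminary lemmas}

\begin{lemma}\label{delta}
The function $\Delta$ is well defined for large $v$. As $v\to+\infty$, we have $\Delta(v)\to0$ and $v\Delta(v)\to+\infty$.
\end{lemma}

\proof
Given $K>0$, choose $L>0$ with $f_2(x)\leq K^2x$ for $x\leq-L$. For large $m$,
$$
F_2(-m)-F_2(x)\geq\tfrac12K^2(m^2-x^2)\qquad\text{on }[-m,0]\,.
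$$
This follows by integration if $x\leq-L$, and from $F_2(-m)/m^2\to+\infty$ otherwise. Hence $\mathcal T(m)\leq\pi/K$ for large $m$, and $\Delta(v)\to0$.

Next choose $m$ with $2F_1(-m)=v^2$. On $(-\infty,0]$ we have $F_2\leq F_1$, and $F_2$ is bounded below. So $F_2(-m)-F_2(x)\leq v^2$ for large $v$, and $v\Delta(v)\geq v\,\mathcal T(m)\geq m\to+\infty$.
\cvd

From now on, $x$ stands for a sequence $x_n$ of $T$-periodic solutions of~\eqref{hom}, with $\lambda=\lambda_n$. We omit the index $n$. Limits are taken as $n\to\infty$, statements are meant for large $n$, and $C$ denotes positive constants independent of $n$.

\begin{lemma}[Negative arcs]\label{neg}
Let $x(\beta)=0$ and $b=-x'(\beta)\to+\infty$. Let $\beta+\delta$ be the next zero of $x$. Then
$$
x'(\beta+\delta)\to+\infty\,,\qquad\delta\leq\Delta(b)\,,\qquad b\delta\to+\infty\,.
$$
If {\bf(H)} holds, then also $x'(\beta+\delta)/b\to1$.
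\end{lemma}

\proof
Let $t_0$ be the first critical point after $\beta$, and let $x(t_0)=-m$. Multiply~\eqref{hom} by $x'$ and integrate from $t_0$. By~\eqref{left},
\begin{equation}\label{energy}
F_2(-m)-F_2(x)\leq\tfrac12x'^2\leq F_1(-m)-F_1(x)
\end{equation}
on $[\beta,t_0]$, and also after $t_0$ as long as $x'\geq0$ and $x\leq0$. At $t=\beta$ this gives $b^2\leq2F_1(-m)$, so $m\to+\infty$. Then $x''(t_0)>0$, and the left member of~\eqref{energy} is positive for $-m<x\leq0$. Thus $x$ increases from $t_0$ until it reaches $0$, and~\eqref{energy} holds on the whole arc. It follows that $x'(\beta+\delta)^2\geq2F_2(-m)\to+\infty$ and that $\delta\leq\mathcal T(m)\leq\Delta(b)$. On $[\beta,t_0]$ we have $x''\geq-C$, so $|x'|\leq2b$. Hence $b\delta\geq m/2\to+\infty$.

Assume {\bf(H)}. It is enough to consider subsequences along which $\beta\to\tau$ modulo $T$. Fix $\zeta>0$. Since $\delta\to0$, the arc lies in $[\tau-\zeta,\tau+\zeta]$ modulo $T$. The argument giving~\eqref{energy} shows that both $\frac12b^2$ and $\frac12x'(\beta+\delta)^2$ lie between the two numbers
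$$
\lambda F_{i,\zeta,\tau}(-m)+(1-\lambda)\int_0^{-m}h(\xi)\,d\xi\,,\qquad i=1,2\,.
$$
Both $F_{i,\zeta,\tau}(-m)$ and the integral are positive. So $x'(\beta+\delta)^2/b^2$ lies between $F_{2,\zeta,\tau}(-m)/F_{1,\zeta,\tau}(-m)$ and its reciprocal. Let $n\to\infty$ and then $\zeta\to0$.
\cvd

\begin{lemma}[Positive arcs]\label{pos}
Let $x>0$ on $(\alpha,\beta)$, with $x(\alpha)=x(\beta)=0$. Put
$$
\ell=\beta-\alpha\,,\qquad a=x'(\alpha)\,,\qquad b=-x'(\beta)\,,\qquad M=\max_{[\alpha,\beta]}x\,.
$$
If one of $a,b,M$ tends to $+\infty$, then all three do, and
\begin{equation}\label{length}
\frac T{N+1}-\frac Cb\leq\ell\leq\frac TN+\frac Cb\,.
\end{equation}
Suppose in addition that $\ell\to T/N$, and let $\psi(t)=\sin(\pi(t-\alpha)/\ell)$. Then $a/b\to1$, $\omega x/b-\psi\to0$ uniformly on $[\alpha,\beta]$, and
\begin{equation}\label{key}
\int_\alpha^\beta\big(h_\lambda(t,x)-\mu_Nx\big)\psi\,dt=(\omega+o(1))\,b\,\Big(\frac TN-\ell\Big)\,.
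\end{equation}
\end{lemma}

\proof
On the arc $|x''|\leq C(1+x)$, and $\ell\leq T$. By Gronwall's lemma, any two values of $\sqrt{1+x^2+x'^2}$ on the arc have a bounded ratio. So $a$, $b$ and $M$ tend to infinity together, with bounded ratios.

Multiply~\eqref{hom} by $\psi$ and integrate by parts twice. Both $x$ and $\psi$ vanish at the endpoints, so
\begin{equation}\label{test}
\int_\alpha^\beta h_\lambda(t,x)\,\psi\,dt=\frac{\pi^2}{\ell^2}\int_\alpha^\beta x\psi\,dt\,.
\end{equation}
As $x''\leq c$, the function $x+\frac c2(t-\alpha)(\beta-t)$ is concave, and hence at least $M\min\{t-\alpha,\beta-t\}/\ell$. Therefore $\int x\psi\geq(b/C)\int\psi$. Now~\eqref{right} and~\eqref{test} give
$$
\mu_N-C/b\leq\pi^2/\ell^2\leq\mu_{N+1}+C/b\,,
$$
which implies~\eqref{length}.

Let $\ell\to T/N=\pi/\omega$, and put $R=h_\lambda(t,x)-\mu_Nx$. By~\eqref{test},
\begin{equation}\label{test2}
\int_\alpha^\beta R\psi\,dt=\Big(\frac{\pi^2}{\ell^2}-\omega^2\Big)\int_\alpha^\beta x\psi\,dt=o(b)\,.
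\end{equation}
Since $R\geq-c$, we get $\int|R|\psi=o(b)$. Since $|R|\leq Cb$, and $\psi$ is small only near the endpoints, also $\int|R|=o(b)$. The variation of constants formula for $x''+\omega^2x=-R$, started at $\beta$, gives
$$
x(t)=\frac b\omega\sin\omega(\beta-t)+o(b)\qquad\text{in }C^1([\alpha,\beta])\,.
$$
This proves that $a/b\to1$ and $\omega x/b-\psi\to0$. Finally,
$$
\int_\alpha^\beta x\psi\,dt=(1+o(1))\frac{\pi b}{2\omega^2}\,,\qquad
\frac{\pi^2}{\ell^2}-\omega^2=(1+o(1))\frac{2\omega^3}\pi\Big(\frac TN-\ell\Big)\,,
$$
and~\eqref{test2} becomes~\eqref{key}.
\cvd

\subsection{The a priori bound}

The next proposition completes the proof of both theorems.

\begin{proposition}\label{apb}
Under the hypotheses of Theorem~\ref{main} or of Theorem~\ref{main2}, the $T$-periodic solutions of~\eqref{hom} are bounded in $C^1$, uniformly in $\lambda\in[0,1]$.
\end{proposition}

\proof
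Suppose that $\|x\|_{C^1}\to+\infty$ along a sequence of solutions. If a subsequence were nonnegative, or uniformly bounded above, then $h_\lambda(t,x(t))$ would be uniformly bounded on one side. This function has mean zero, so we would get $\|x''\|_{L^1}\leq C$ and $\|x'\|_\infty\leq C$. It also vanishes at some point, where necessarily $|x|\leq C$. The subsequence would thus be bounded in $C^1$. Hence $x$ changes sign and $\max x\to+\infty$.

Start from a positive arc containing the maximum, and apply Lemmas~\ref{pos} and~\ref{neg} alternately. We obtain consecutive zeros
$$
\alpha_1<\beta_1<\alpha_2<\dots<\beta_{N+1}<\alpha_{N+2}\,,
$$
with $x'(\alpha_j)\to+\infty$ and $b_j=-x'(\beta_j)\to+\infty$. Put $\ell_j=\beta_j-\alpha_j$ and $\delta_j=\alpha_{j+1}-\beta_j$. Since $\delta_j\to0$ and $b_j\delta_j\to+\infty$, estimate~\eqref{length} gives
\begin{equation}\label{lap}
\frac T{N+1}<\ell_j+\delta_j\leq\frac TN+o(1)\,.
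\end{equation}
The strict inequality on the left is the reason why no condition at $\mu_{N+1}$ is needed. By~\eqref{lap}, $\alpha_N<\alpha_1+T<\alpha_{N+2}$. But $\alpha_1+T$ is a zero of $x$ with positive derivative, so it equals $\alpha_{N+1}$. In other words,
\begin{equation}\label{sum}
\sum_{j=1}^N\Big(\frac TN-\ell_j\Big)=\sum_{j=1}^N\delta_j\,.
\end{equation}
The right-hand side tends to $0$, and the $j$-th term on the left is at least $-C/b_j$. Hence $\ell_j\to T/N$ for $j=1,\dots,N$.

Translating by multiples of $T$ and passing to a subsequence, we may assume that $\alpha_1\to\bar\alpha$. The $j$-th positive arc then tends to the interval $I_j=(\bar\alpha+(j-1)T/N,\,\bar\alpha+jT/N)$. Put $\phi(t)=|\sin\omega(t-\bar\alpha)|$, and let $v$ be any sequence with $b_j/v\to1$. By Lemma~\ref{pos}, $\omega x(t)/v\to\phi(t)$ on $I_j$. Divide~\eqref{key} by $v\Delta(v)$, which tends to $+\infty$. By~\eqref{right} the integrand is bounded below, and its lower limit on $I_j$ is at least $\Gamma(t,\phi(t))\phi(t)$. Fatou's lemma yields
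\begin{equation}\label{fatou}
\int_{I_j}\Gamma(t,\phi(t))\,\phi(t)\,dt\leq\omega\,\liminf_{n\to\infty}\frac{T/N-\ell_j}{\Delta(v)}\,.
\end{equation}

\medbreak\noindent{\it The case of Theorem~\ref{main}.}
By~\eqref{sum}, some $j\leq N$ satisfies $T/N-\ell_j\leq\delta_j\leq\Delta(b_j)$. Along a subsequence this $j$ is fixed. With $v=b_j$, the right-hand side of~\eqref{fatou} is at most $\omega$. This contradicts~\eqref{new1} for $\tau=-\inf I_j$.

\medbreak\noindent{\it The case of Theorem~\ref{main2}.}
By Lemmas~\ref{neg} and~\ref{pos}, $b_{j+1}/b_j\to1$ for $j<N$. So $v=\min_{j\leq N}b_j$ is admissible in~\eqref{fatou} for every $j\leq N$, and $\delta_j\leq\Delta(b_j)\leq\Delta(v)$. Summing~\eqref{fatou} over $j$ and using~\eqref{sum}, we get
$$
\int_{\bar\alpha}^{\bar\alpha+T}\Gamma(t,\phi(t))\,\phi(t)\,dt\leq N\omega\,.
$$
This contradicts~\eqref{new2} for $\tau=-\bar\alpha$.
\cvd

\section{Final remarks}\label{final}

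\noindent{\it Optimality of the constant.}
Take $f$ as in~\eqref{fex}, so that $\omega=1/2$. As $m\to+\infty$ we have $2F_1(-m)\sim e^{2m}$ and, uniformly for $0\leq s<m$,
$$
2\big(F_2(-m)-F_2(-s)\big)=2\int_s^m(e^{2\xi}-e^\xi-\ee)\,d\xi=(1+o(1))(e^{2m}-e^{2s})\,.
$$
Hence $\mathcal T(m)\sim2me^{-m}$ and $v\Delta(v)\sim2\log v$. By~\eqref{g}, $\Gamma(t,s)=1/8$ for all $s>0$. Since $\int_0^{2\pi}\sin(t/2)\,dt=4$, the left-hand sides of~\eqref{new1} and~\eqref{new2} are exactly $\omega$ and $N\omega$, for every $\tau$. So equality cannot be allowed in either theorem.

\medbreak\noindent{\it The gap in the original argument.}
In Section~2.2 of~\cite{Sf}, the equation for $x_n$ is tested against a sine on a nodal interval $(\alpha,\beta)$ of the \emph{limit} of $x_n/\|x_n\|_\infty$. In general $x_n$ does not vanish at $\alpha$ and $\beta$. When $\beta-\alpha=\pi/\omega$, the correct identity is
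$$
\int_\alpha^\beta(-x_n''-\mu_Nx_n)\sin\omega(t-\alpha)\,dt=-\omega\big(x_n(\alpha)+x_n(\beta)\big)\,,
$$
whereas the right-hand side is taken there to be $0$. It is only known to be $o(\|x_n\|_\infty)$, and it can tend to $+\infty$. For instance, the solutions $u(\cdot,r)$ of $x''+g(x)=0$ from Lemma~\ref{AB} give the value $\log(1+r)$ on $(-\pi,\pi)$.

\medbreak\noindent{\it Bounded perturbations.}
If {\bf(A)} holds and $f(t,x)-\mu_Nx$ is bounded for $x>0$, then~\eqref{new1} fails, but a $T$-periodic solution always exists. Indeed, in this case $\mu_{N+1}$ can be replaced by $\mu_N$ in the definition of $h$ and in~\eqref{right}. Then~\eqref{lap} becomes $T/N<\ell_j+\delta_j\leq T/N+o(1)$. This gives $\alpha_N<\alpha_1+T<\alpha_{N+1}$, which is impossible.

\medbreak\noindent{\it Singular equations.}
The paper~\cite{Sf} also contains theorems on equations with a repulsive singularity and on radially symmetric systems. There the depth of an excursion is bounded, so our counterexample does not apply. We make no claim about those results.

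\medbreak
\noindent Mathematics Subject Classification: 34C25, 34C15

\medbreak
\noindent Keywords: periodic solutions, double resonance, one-sided superlinear growth, Landesman--Lazer condition, isochronous oscillator, time map.

\end{document}
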